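\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}
\theoremstyle{plain}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}

\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\rev}{\mathrm{rev}}

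\title{Spherical Models for Fusion 2-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every fusion 2-category over $\mathbb{C}$ is Morita equivalent to the Cauchy completion of a spherical prefusion 2-category. More precisely, it is Morita equivalent to the 2-Deligne tensor product of the 2-categories of modules over a modular category and over a braided fusion category of integer Frobenius-Perron dimension. We then attach an invariant of closed oriented 4-manifolds to every fusion 2-category, without using any pivotal data. Up to a root of unity raised to the signature, this invariant depends only on the Morita class, and it is multiplicative under the 2-Deligne tensor product.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Fusion 2-categories were introduced by Douglas and Reutter in \cite{DR} in order to construct invariants of oriented 4-manifolds. Their algebraic theory has since been worked out in great detail, starting from the 2-Deligne tensor product $\boxdot$ of \cite{D2}. There is a Morita theory \cite{D3}, every fusion 2-category is separable \cite{D4} and fully dualizable \cite{D5}, and there is a classification \cite{DHJF}. None of these results requires additional structure. The state sum of \cite{DR}, on the other hand, takes as input a \emph{spherical} prefusion 2-category, and full dualizability by itself only leads to framed field theories. One is left with the question of whether every fusion 2-category gives rise to an invariant of oriented 4-manifolds.

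One categorical level down, it was conjectured in \cite{ENO1} that every fusion category is pivotal. A counterexample has recently been given in \cite{NP}, and it follows that there are fusion 2-categories with no pivotal structure (see example \ref{ex:nonpivotal}). The purpose of the present article is to show that, for fusion 2-categories, this difficulty disappears upon passing to Morita equivalence classes.

We begin in section \ref{sec:ribbon} with the invertible case, which is a statement about 1-categories. The double dual functor generates an action of $\mathbb{Z}/2$ on any non-degenerate braided fusion category, and we prove that gauging this action always produces a modular category. We use the sphericalization of \cite{ENO1} and \cite{ENO2}, together with the gauging procedure of \cite{ENO3} (see also \cite{CGPW}). The point that has to be established is that the ribbon structure of the sphericalization extends over the twisted sector.

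In section \ref{sec:review}, we review the Morita theory of fusion 2-categories and its interaction with the 2-Deligne tensor product. The closest earlier results are two theorems of D\'ecoppet \cite{D4}: every fusion 2-category is Morita equivalent to the product of a strongly fusion 2-category and an invertible one, and every fusion 2-category is Morita equivalent to a connected one. Neither statement provides a ribbon structure. In section \ref{sec:models}, we trivialize the $k$-invariants of a strongly fusion 2-category by passing to a finite group extension. This device goes back to \cite{WWW} and \cite{Tac}, and is also used in \cite{D4}. We identify the resulting braided fusion category as an equivariantization, which gives control over its dimension in the bosonic and fermionic cases at once.

\begin{namedthm*}{Theorem \ref{thm:main}}
Every fusion 2-category is Morita equivalent to $\Mod(\mathcal{I})\boxdot\Mod(\mathcal{M})$, where $\mathcal{I}$ is a braided fusion category of integer Frobenius-Perron dimension and $\mathcal{M}$ is a modular category. In particular, it is Morita equivalent to the Cauchy completion of a spherical prefusion 2-category.
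\end{namedthm*}

The state sum of \cite{DR} can therefore be run in every Morita class. A priori, its value depends on many choices. In section \ref{sec:invariant}, we show that these choices are immaterial up to normalization. We do so by proving a duality between the Crane-Yetter invariants of two mutually centralizing subcategories of a modular category. The argument uses the Kirby calculus description of these invariants due to B\"arenz and Barrett \cite{BB}, and is in the spirit of \cite{Rob} and \cite{BFG}.

\begin{namedthm*}{Theorem \ref{thm:invariant}}
Every fusion 2-category $\mathfrak{C}$ determines an invariant $Z_{\mathfrak{C}}$ of closed connected oriented smooth 4-manifolds, well-defined up to multiplication by $W\mapsto\xi^{\sigma(W)}$ for a root of unity $\xi$. With this ambiguity understood, $Z_{\mathfrak{C}}$ depends only on the Morita class of $\mathfrak{C}$, and $Z_{\mathfrak{C}\boxdot\mathfrak{D}}=Z_{\mathfrak{C}}Z_{\mathfrak{D}}$. Up to a non-zero factor depending only on the Euler characteristic and the signature, $Z_{\mathfrak{C}}$ is the Douglas-Reutter state sum of any spherical model supplied by theorem \ref{thm:main}.
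\end{namedthm*}

Let us be clear about what is not proven here. One expects that the fully extended framed field theory of a fusion 2-category can be oriented, i.e.\ that every fusion 2-category is a homotopy fixed point for the action of $SO(4)$. (For the analogous questions in dimension three, see \cite{FST}.) Theorem \ref{thm:main} reduces this to the case of ribbon fusion categories, but we do not construct any homotopy fixed points. Throughout, we work over $\mathbb{C}$.

\section{Ribbon Structures and Witt Equivalence}\label{sec:ribbon}

We follow the conventions of \cite{EGNO}. Given a braided fusion category $\mathcal{B}$ with braiding $c$, we write $b_{X,Y}:=c_{Y,X}\circ c_{X,Y}$ for the double braiding, $\mathcal{Z}_2(\mathcal{B})$ for the symmetric center, and $\mathcal{B}^{\rev}$ for $\mathcal{B}$ with the reversed braiding. We say that $\mathcal{B}$ is non-degenerate if $\mathcal{Z}_2(\mathcal{B})\simeq\Vect$. A twist on $\mathcal{B}$ is a natural automorphism $\theta$ of the identity functor such that
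$$\theta_{X\otimes Y}=(\theta_X\otimes\theta_Y)\circ b_{X,Y}.$$
It is ribbon if $\theta_{X^*}=(\theta_X)^*$. A modular category is a non-degenerate braided fusion category equipped with a ribbon twist. We will use the following facts.

\begin{itemize}
\item The Drinfeld isomorphism $u_X:X\rightarrow X^{**}$ satisfies $u_X\otimes u_Y=u_{X\otimes Y}\circ b_{X,Y}$. The assignment $\theta\mapsto u\theta$ is a bijection from twists to pivotal structures, under which ribbon twists correspond to spherical structures (sections 8.9 and 8.10 of \cite{EGNO}).
\item The left trace $t(X):=\Tr(u_X)$ is non-zero for $X$ simple (proposition 4.8.4 of \cite{EGNO}). Given a twist $\theta$, the dimension function $d(X):=\Tr(u_X\theta_X)$ is a character of the Grothendieck ring, and $d(X)=\theta_X\,t(X)$ for $X$ simple.
\item If $\mathcal{B}$ is non-degenerate and $\theta$ is any twist, the matrix
$$S_{X,Y}:=\Tr(u_{X\otimes Y}\circ\theta_{X\otimes Y}\circ b_{X,Y})$$
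indexed by simple objects is invertible. Indeed, $S_{X,Y}/d(X)d(Y)$ is the matrix $\widetilde{S}$ of \cite{DGNO}, which is invertible by proposition 3.7 therein. No sphericality is needed for this.
\item A fusion category $\mathcal{C}$ is pseudo-unitary if $\dim(\mathcal{C})=\FP(\mathcal{C})$. It then has a unique spherical structure with positive dimensions, which we call the positive one. If $\FP(\mathcal{C})$ is an integer, then $\mathcal{C}$ is pseudo-unitary (propositions 8.23 and 8.24 of \cite{ENO1}).
\end{itemize}

\begin{Proposition}\label{prop:extension}
Let $\mathcal{M}$ be a non-degenerate braided fusion category containing $\Rep(\mathbb{Z}/2)$ as a Tannakian subcategory. Let $s$ be the sign representation, and let $\mathcal{M}_0$ be its centralizer. Then, every ribbon twist $\theta$ on $\mathcal{M}_0$ with $\theta_s=-1$ extends to a ribbon twist on $\mathcal{M}$.
\end{Proposition}

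\begin{proof}
Double braiding with $s$ defines a faithful grading $\mathcal{M}=\mathcal{M}_0\oplus\mathcal{M}_1$, with $b_{X,s}=-id$ for $X$ in $\mathcal{M}_1$. By the double centralizer theorem (theorem 3.10 of \cite{DGNO}), the only simple objects centralizing $\mathcal{M}_0$ are $\mathbf{1}$ and $s$. We proceed in three steps.

\emph{Step 1: The twist extends compatibly with the action of $\mathcal{M}_0$.} For $Y$ in $\mathcal{M}_0$ and $X$ in $\mathcal{M}_1$, set $m_{Y,X}:=(\theta_Y\otimes id_X)\circ b_{Y,X}$. We have
$$m_{Y\otimes Y',X}=(id_Y\otimes m_{Y',X})\circ m_{Y,Y'\otimes X},$$
as both sides are the composite of $\theta_Y\otimes\theta_{Y'}\otimes id_X$ with the full twist on three strands. Thus, $m$ makes the identity functor of $\mathcal{M}_1$ into a left $\mathcal{M}_0$-module autoequivalence. Now, $\mathcal{M}_1$ is an invertible $\mathcal{M}_0$-bimodule category, so that every such autoequivalence is isomorphic to $-\otimes z$ for an invertible object $z$ of $\mathcal{M}_0$ (theorem 6.1 and proposition 4.2 of \cite{ENO3}). We obtain natural isomorphisms $\theta_X:X\rightarrow X\otimes z$, for $X$ in $\mathcal{M}_1$, such that
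\begin{equation}\label{eq:module}
\theta_{Y\otimes X}=(\theta_Y\otimes\theta_X)\circ b_{Y,X}\quad\text{for all }Y\text{ in }\mathcal{M}_0.
\end{equation}

We claim that $z\cong\mathbf{1}$. Naturality of $\theta_{Y\otimes X}$ with respect to the automorphism $b_{Y,X}$, combined with \eqref{eq:module}, gives
$$(\theta_Y\otimes\theta_X)\circ b_{Y,X}=(b_{Y,X}\otimes id_z)\circ(\theta_Y\otimes\theta_X).$$
By naturality of the braiding, the left-hand side is also $b_{Y,X\otimes z}\circ(\theta_Y\otimes\theta_X)$. Hence $b_{Y,X\otimes z}=b_{Y,X}\otimes id_z$. For $Y$ simple, $b_{Y,z}$ is a scalar, and these two morphisms differ by that scalar. It follows that $z$ centralizes $\mathcal{M}_0$, so that $z\cong\mathbf{1}$ or $z\cong s$. In the second case, we would have $X\cong X\otimes s$ for every simple $X$ in $\mathcal{M}_1$. But $u_{X\otimes s}=-u_X\otimes u_s$ and $t(s)=1$, whence $t(X\otimes s)=-t(X)\neq t(X)$. This proves the claim. From now on, we view $\theta$ as a natural automorphism of the identity functor of $\mathcal{M}$.

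\emph{Step 2: After rescaling, $\theta$ is a twist.} For any $X,Y$ in $\mathcal{M}$, set
$$\mu_{X,Y}:=\theta_{X\otimes Y}^{-1}\circ(\theta_X\otimes\theta_Y)\circ b_{X,Y}.$$
By \eqref{eq:module}, $\mu_{X,Y}=id$ if $X$ is in $\mathcal{M}_0$. As $c_{X,Y}\circ\mu_{X,Y}=\mu_{Y,X}\circ c_{X,Y}$, the same holds if $Y$ is in $\mathcal{M}_0$. Writing the full twist on three strands in two ways, we find
$$\mu_{X\otimes Y,Z}\circ(\mu_{X,Y}\otimes id_Z)=\mu_{X,Y\otimes Z}\circ(id_X\otimes\mu_{Y,Z}).$$
If $X$, $Y$, $Z$ are simple objects of $\mathcal{M}_1$, this reduces to
\begin{equation}\label{eq:scalar}
\mu_{X,Y}\otimes id_Z=id_X\otimes\mu_{Y,Z}.
\end{equation}
Let us compose \eqref{eq:scalar} with $u_Z$ and take the partial trace over $Z$. The left-hand side becomes $t(Z)\mu_{X,Y}$, and the right-hand side becomes $id_X$ tensored with an endomorphism of the simple object $Y$. Hence, $\mu_{X,Y}$ is a non-zero scalar $\lambda(Y)$ that does not depend on $X$. Equation \eqref{eq:scalar} now reads $\lambda(Y)=\lambda(Z)$, so that $\lambda$ is constant. Multiplying $\theta$ on $\mathcal{M}_1$ by a square root of $\lambda^{-1}$ preserves \eqref{eq:module} and makes $\mu$ trivial.

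\emph{Step 3: This twist is ribbon.} The formula $(\theta'_X)^*=\theta_{X^*}$ defines a second twist $\theta'$, so that $\theta'\theta^{-1}$ is a monoidal automorphism of the identity functor. It is trivial on $\mathcal{M}_0$, and therefore acts on $\mathcal{M}_1$ by a constant $\epsilon=\pm1$. Consider the sum
$$\tau:=\sum_{X}\theta_X\,d(X)\,d(X^*)$$
over the simple objects of $\mathcal{M}$. On $\mathcal{M}_0$, the involution $X\mapsto s\otimes X$ changes the sign of $\theta_X$ and preserves $d(X)d(X^*)$, so that the objects of $\mathcal{M}_0$ contribute zero. On $\mathcal{M}_1$, the involution $X\mapsto X^*$ multiplies each term by $\epsilon$. Thus $\tau=\epsilon\tau$, and it only remains to show that $\tau\neq0$. We have
$$S_{X,Y}=\theta_X^{-1}\theta_Y^{-1}\sum_ZN_{X,Y}^Z\,\theta_Z\,d(Z)\qquad\text{and}\qquad N_{X,Y}^Z=N_{Y,Z^*}^{X^*},$$
and consequently
$$\sum_X\theta_X\,d(X^*)\,S_{X,Y}=\theta_Y^{-1}\sum_Z\theta_Z\,d(Z)\,d(Y)\,d(Z^*)=\theta_Y^{-1}d(Y)\,\tau.$$
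As $S$ is invertible and the vector $(\theta_Xd(X^*))_X$ is non-zero, we have $\tau\neq0$.
\end{proof}

Recall from \cite{DMNO} that two non-degenerate braided fusion categories $\mathcal{B}_1$ and $\mathcal{B}_2$ are Witt equivalent if $\mathcal{B}_1\boxtimes\mathcal{B}_2^{\rev}$ is the Drinfeld center of a fusion category.

\begin{Proposition}\label{prop:modular}
Every non-degenerate braided fusion category $\mathcal{B}$ is Witt equivalent to a modular category.
\end{Proposition}

\begin{proof}
The double dual functor is a braided autoequivalence of $\mathcal{B}$. Together with the Radford isomorphism $X\cong X^{****}$, it defines an action of $\mathbb{Z}/2$. The equivariantization $\mathcal{B}^{\mathbb{Z}/2}$ has a canonical spherical structure, for which the sign representation $s$ has dimension $-1$ (see remark 3.1 of \cite{ENO1}, corollary 7.6 of \cite{ENO2}, and definition 7.21.9 of \cite{EGNO}). As $t(s)=1$, the corresponding ribbon twist satisfies $\theta_s=-1$.

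By \cite{ENO3}, a braided action of a finite group $G$ on the non-degenerate category $\mathcal{B}$ extends to a faithfully graded $G$-crossed braided category $\mathcal{B}^{\times}$ with trivial component $\mathcal{B}$ if and only if a certain class in $H^4(G,\mathbb{C}^{\times})$ vanishes. For $G=\mathbb{Z}/2$, this group is zero. Let $\mathcal{M}:=(\mathcal{B}^{\times})^{\mathbb{Z}/2}$. This is a non-degenerate braided fusion category containing $\Rep(\mathbb{Z}/2)$ as a Tannakian subcategory, whose centralizer is $\mathcal{B}^{\mathbb{Z}/2}$ (proposition 4.56 of \cite{DGNO}). Further, $\mathcal{M}\boxtimes\mathcal{B}^{\rev}\simeq\mathcal{Z}(\mathcal{B}^{\times})$ by corollary 3.30 of \cite{DMNO}. Finally, $\mathcal{M}$ has a ribbon twist by proposition \ref{prop:extension}.
\end{proof}

\begin{Remark}
The condition $\theta_s=-1$ is what prevents the ribbon structure of $\mathcal{M}$ from descending to $\mathcal{B}$. It is also what forces $\epsilon=1$ in step 3 above.
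\end{Remark}

\section{A Review of Morita Equivalence}\label{sec:review}

Let $\mathfrak{C}$ be a fusion 2-category with monoidal product $\Box$ and unit $I$. We write $\Omega\mathfrak{C}$ for the braided fusion category $End_{\mathfrak{C}}(I)$. Two simple objects are connected if there is a non-zero 1-morphism between them. This is an equivalence relation \cite{DR}, and $\mathfrak{C}$ is called connected if there is a single equivalence class. In that case, $\mathfrak{C}\simeq\Mod(\Omega\mathfrak{C})$ as monoidal 2-categories \cite{D1}. Here, $\Mod(\mathcal{B})$ is the 2-category of finite semisimple module categories over the braided fusion category $\mathcal{B}$, or equivalently the Cauchy completion of the delooping $\mathrm{B}\mathcal{B}$. By proposition 4.1, lemma 4.3, and theorem 5.6 of \cite{D2}, we have
\begin{equation}\label{eq:product}
\Mod(\mathcal{B}_1)\boxdot\Mod(\mathcal{B}_2)\simeq\Mod(\mathcal{B}_1\boxtimes\mathcal{B}_2)
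\end{equation}
as monoidal 2-categories.

Given a non-zero separable algebra $A$ in $\mathfrak{C}$, the 2-categories of modules and of bimodules over $A$ are finite semisimple, and $\Bimod_{\mathfrak{C}}(A)$ is a multifusion 2-category with unit $A$. A fusion 2-category $\mathfrak{D}$ is Morita equivalent to $\mathfrak{C}$ if $\mathfrak{D}\simeq\Bimod_{\mathfrak{C}}(A)$ for some such $A$. This is an equivalence relation \cite{D3}, which we denote by $\sim$.

We say that $\mathfrak{C}$ is strongly fusion if $\Omega\mathfrak{C}$ is $\Vect$ or $\mathbf{SVect}$. The three results that we need are as follows.

\begin{Theorem}[\cite{JFY}]\label{thm:JFY}
Every simple object of a strongly fusion 2-category is invertible.
\end{Theorem}

\begin{Theorem}[Theorem 4.1.6 of \cite{D4}]\label{thm:decomposition}
Every fusion 2-category is Morita equivalent to $\mathfrak{S}\boxdot\Mod(\mathcal{B})$ for a strongly fusion 2-category $\mathfrak{S}$ and a non-degenerate braided fusion category $\mathcal{B}$.
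\end{Theorem}

\begin{Theorem}[Theorem 3.1.4 of \cite{D4}]\label{thm:Witt}
Let $\mathcal{B}_1$ and $\mathcal{B}_2$ be braided fusion categories. Then, $\Mod(\mathcal{B}_1)\sim\Mod(\mathcal{B}_2)$ if and only if their symmetric centers can be identified with a symmetric fusion category $\mathcal{E}$ in such a way that $\mathcal{B}_1$ and $\mathcal{B}_2$ are Witt equivalent over $\mathcal{E}$.
\end{Theorem}

Following \cite{DNO}, the last condition means that $\mathcal{B}_1\boxtimes_{\mathcal{E}}\mathcal{B}_2^{\rev}$ is equivalent over $\mathcal{E}$ to the centralizer of $\mathcal{E}$ in $\mathcal{Z}(\mathcal{C})$, for some fusion category $\mathcal{C}$ over $\mathcal{E}$. Comparing Frobenius-Perron dimensions, we see that $\mathcal{B}_1$ and $\mathcal{B}_2^{\rev}$ are then each other's centralizers in $\mathcal{Z}(\mathcal{C})$.

The next lemma is implicit in \cite{D4} and \cite{D5}. We include the short proof.

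\begin{Lemma}\label{lem:Moritaproduct}
If $\mathfrak{C}\sim\mathfrak{C}'$, then $\mathfrak{C}\boxdot\mathfrak{D}\sim\mathfrak{C}'\boxdot\mathfrak{D}$ for every fusion 2-category $\mathfrak{D}$.
\end{Lemma}

\begin{proof}
Let $A$ be a non-zero separable algebra in $\mathfrak{C}$. Then, $A\boxdot I$ is a non-zero separable algebra in $\mathfrak{C}\boxdot\mathfrak{D}$. Relative tensor products over $A$ are splittings of 2-condensation monads \cite{D3}, and are therefore preserved by all 2-functors. Hence, the bilinear 2-functor $(N,D)\mapsto N\boxdot D$ is monoidal, and, by theorem 5.2 of \cite{D2}, it induces a monoidal 2-functor
$$\Phi:\Bimod_{\mathfrak{C}}(A)\boxdot\mathfrak{D}\rightarrow\Bimod_{\mathfrak{C}\boxdot\mathfrak{D}}(A\boxdot I).$$
Write $F(C):=A\Box C\Box A$ for the free bimodule on $C$. By the free-forgetful adjunction and proposition 4.1 of \cite{D2}, the category of 1-morphisms from $F(C)\boxdot D$ to $F(C')\boxdot D'$ is
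$$Hom_{\mathfrak{C}}(C,F(C'))\boxtimes Hom_{\mathfrak{D}}(D,D')$$
on both sides, compatibly with $\Phi$. Every bimodule over a separable algebra is the splitting of a 2-condensation monad on a free one. Thus, the source and the target of $\Phi$ are the Cauchy completions of their full sub-2-categories on the objects $F(C)\boxdot D$, and $\Phi$ is an equivalence.
\end{proof}

Finally, if $\mathcal{R}$ is a ribbon fusion category, then $\mathrm{B}\mathcal{R}$ is a spherical prefusion 2-category, and its state sum is the Crane-Yetter invariant \cite{CKY} of $\mathcal{R}$ (see sections 2.3 and 3.4 of \cite{DR}).

\begin{Definition}
A spherical model for a fusion 2-category $\mathfrak{C}$ is a spherical prefusion 2-category whose Cauchy completion is Morita equivalent to $\mathfrak{C}$.
\end{Definition}

\section{Spherical Models}\label{sec:models}

We now treat the strongly fusion factor in theorem \ref{thm:decomposition}, beginning with a well-known fact about group cohomology.

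\begin{Lemma}\label{lem:inflation}
Let $G$ be a finite group, let $M$ be either a finite $G$-module or $\mathbb{C}^{\times}$ with the trivial action, and let $\omega\in H^n(G,M)$ with $n\geq2$. There is a surjection from a finite group onto $G$ along which $\omega$ pulls back to zero.
\end{Lemma}

\begin{proof}
Any class in positive degree with coefficients in $\mathbb{C}^{\times}$ comes from a finite group of roots of unity, so we may assume that $M$ is finite. If $n=2$, we take the extension classified by $\omega$. If $n>2$, we embed $M$ in the finite coinduced module $M'=Map(G,M)$. Then, $\omega$ is the image under the connecting homomorphism of a class in $H^{n-1}(G,M'/M)$, and we conclude by induction and naturality.
\end{proof}

\begin{Lemma}\label{lem:cover}
Let $\mathfrak{C}$ be a fusion 2-category. There are a finite group $\Gamma$ and a monoidal 2-functor $\rho:\Gamma\rightarrow\mathfrak{C}$ such that every invertible object of $\mathfrak{C}$ is equivalent to $\rho(g)$ for some $g$ in $\Gamma$.
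\end{Lemma}

\begin{proof}
The invertible objects, 1-morphisms, and 2-morphisms of $\mathfrak{C}$ form a 3-group. Its classifying space $X$ is a connected 3-type. The group $G:=\pi_1(X)$ consists of the equivalence classes of invertible objects, and is finite because such objects are simple. The group $\pi_2(X)$ consists of the isomorphism classes of invertible objects of $\Omega\mathfrak{C}$, and is also finite. Lastly, $\pi_3(X)=\mathbb{C}^{\times}$, with trivial action by linearity.

A monoidal 2-functor from $\Gamma$ to this 3-group is the same as a pointed map $\mathrm{B}\Gamma\rightarrow X$, and we need one that is surjective on $\pi_1$. The first obstruction to lifting $\mathrm{B}G$ along the Postnikov tower of $X$ lies in $H^3(G,\pi_2(X))$. By lemma \ref{lem:inflation}, it vanishes on a finite group $G'$ surjecting onto $G$. Having chosen a lift over $\mathrm{B}G'$, the remaining obstruction lies in $H^4(G',\mathbb{C}^{\times})$, and we apply lemma \ref{lem:inflation} once more.
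\end{proof}

\begin{Proposition}\label{prop:equivariantization}
Let $\mathfrak{C}$ be a fusion 2-category in which every simple object is connected to an invertible one. Then, $\mathfrak{C}\sim\Mod(\mathcal{I})$ for a braided fusion category $\mathcal{I}$ whose underlying fusion category is an equivariantization of a graded extension of $\Omega\mathfrak{C}$. In particular, $\FP(\mathcal{I})$ is an integer multiple of $\FP(\Omega\mathfrak{C})$.
\end{Proposition}

\begin{proof}
Let $\rho:\Gamma\rightarrow\mathfrak{C}$ be as in lemma \ref{lem:cover}, and set
$$A:=\boxplus_{g\in\Gamma}\,\rho(g).$$
The equivalences $\rho(g)\Box\rho(h)\simeq\rho(gh)$ define a multiplication $m$ on $A$, whose unit is the inclusion of the summand $\rho(e)\simeq I$. The inverse equivalences assemble into a right adjoint $m^*$ of $m$ as a 1-morphism of bimodules. The composite $m\circ m^*$ is a direct sum of $|\Gamma|$ copies of $Id_A$, the counit is the sum map, and $1/|\Gamma|$ times the diagonal is a bimodule section of it. Thus, $A$ is separable.

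We first compute $\mathcal{I}:=End_{A\text{-}A}(A)$. The category $\mathcal{A}$ of endomorphisms of $A$ as a right $A$-module is multifusion, and evaluation at the unit gives
$$\mathcal{A}\simeq Hom_{\mathfrak{C}}(I,A)=\bigoplus_{g\in\Gamma}Hom_{\mathfrak{C}}(I,\rho(g)).$$
Under this equivalence, composition is given by the multiplication of $A$. Hence, the above decomposition is a grading by $\Gamma$ with trivial component $\Omega\mathfrak{C}$. In particular, $\mathcal{A}$ is a fusion category. If $N\subseteq\Gamma$ is the support of the grading, then $\FP(\mathcal{A})=|N|\,\FP(\Omega\mathfrak{C})$.

The left action of $A$ on itself consists of equivalences of right modules $l_g:\rho(g)\Box A\rightarrow A$, together with coherent 2-isomorphisms $l_g\circ(\rho(g)\Box l_h)\cong l_{gh}$. These data define an action of $\Gamma$ on $\mathcal{A}$ by the tensor autoequivalences
$$f\mapsto l_g\circ(\rho(g)\Box f)\circ l_g^{-1}.$$
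As $A\Box A=\boxplus_g\,\rho(g)\Box A$, upgrading $f$ to a 1-morphism of bimodules amounts to giving 2-isomorphisms $l_g\circ(\rho(g)\Box f)\cong f\circ l_g$ that are compatible with products in $\Gamma$. This is precisely an equivariant structure on $f$. Likewise, the 2-morphisms of bimodules are the equivariant morphisms. Therefore, $\mathcal{I}\simeq\mathcal{A}^{\Gamma}$ is a fusion category, and
$$\FP(\mathcal{I})=|\Gamma|\,|N|\,\FP(\Omega\mathfrak{C}).$$
In particular, $A$ is a simple bimodule, so that $\Bimod_{\mathfrak{C}}(A)$ is a fusion 2-category.

It remains to prove that $\Bimod_{\mathfrak{C}}(A)$ is connected. Let $C$ be a simple object of $\mathfrak{C}$, and let $F(C)=A\Box C\Box A$. Under the equivalence
$$End_{A\text{-}A}(F(C))\simeq\bigoplus_{g,h\in\Gamma}Hom_{\mathfrak{C}}(C,\rho(g)\Box C\Box\rho(h)),$$
the identity corresponds to the simple object $Id_C$ in the summand $g=h=e$. Thus, $F(C)$ is a simple bimodule. By our hypothesis and the choice of $\rho$, the category $Hom_{A\text{-}A}(F(C),A)\simeq Hom_{\mathfrak{C}}(C,A)$ is non-zero, so that $F(C)$ is connected to $A$. Finally, if $P$ is any simple bimodule and $C$ is a simple summand of its underlying object, then $Hom_{A\text{-}A}(F(C),P)\simeq Hom_{\mathfrak{C}}(C,P)$ is non-zero. Hence, $P$ is connected to $A$, and $\Bimod_{\mathfrak{C}}(A)\simeq\Mod(\mathcal{I})$.
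\end{proof}

\begin{Theorem}\label{thm:main}
Every fusion 2-category is Morita equivalent to $\Mod(\mathcal{I})\boxdot\Mod(\mathcal{M})$, where $\mathcal{I}$ is a braided fusion category of integer Frobenius-Perron dimension and $\mathcal{M}$ is a modular category. In particular, it is Morita equivalent to the Cauchy completion of a spherical prefusion 2-category.
\end{Theorem}

\begin{proof}
Let $\mathfrak{C}\sim\mathfrak{S}\boxdot\Mod(\mathcal{B})$ be as in theorem \ref{thm:decomposition}. By theorem \ref{thm:JFY}, proposition \ref{prop:equivariantization} applies to $\mathfrak{S}$. As $\FP(\Omega\mathfrak{S})$ is $1$ or $2$, we get $\mathfrak{S}\sim\Mod(\mathcal{I})$ with $\FP(\mathcal{I})$ an integer. By proposition \ref{prop:modular} and theorem \ref{thm:Witt}, we have $\Mod(\mathcal{B})\sim\Mod(\mathcal{M})$ for a modular category $\mathcal{M}$. The first assertion follows by applying lemma \ref{lem:Moritaproduct} to each factor in turn.

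The category $\mathcal{I}$ is pseudo-unitary, and its positive spherical structure makes it ribbon. Hence, $\mathrm{B}(\mathcal{I}\boxtimes\mathcal{M})$ is a spherical prefusion 2-category. By \eqref{eq:product}, it is a spherical model for $\mathfrak{C}$.
\end{proof}

As $\mathcal{Z}_2(\mathcal{I}\boxtimes\mathcal{M})=\mathcal{Z}_2(\mathcal{I})$, theorem \ref{thm:Witt} translates this into the following statement about 1-categories.

\begin{Corollary}
Every braided fusion category is Witt equivalent over its symmetric center to a ribbon fusion category whose transparent simple objects have positive dimensions.
\end{Corollary}

\begin{Example}\label{ex:nonpivotal}
Let $\mathcal{C}$ be a fusion category with no pivotal structure, as in \cite{NP}. Then, $\mathcal{C}$ is a simple object of $\Mod(\mathcal{Z}(\mathcal{C}))$, with endomorphism category $\mathcal{C}\boxtimes\mathcal{C}^{op}$. In a pivotal 2-category, all endomorphism categories are pivotal, and so are their fusion subcategories. Thus, the fusion 2-category $\Mod(\mathcal{Z}(\mathcal{C}))$ has no pivotal structure. On the other hand, it is Morita equivalent to $\mathbf{2Vect}$.
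\end{Example}

\begin{Remark}
In theorem \ref{thm:main}, the spherical structure lives on the prefusion 2-category $\mathrm{B}(\mathcal{I}\boxtimes\mathcal{M})$, which is all that the state sum requires. We make no claim that it extends to the Cauchy completion.
\end{Remark}

\section{The 4-Manifold Invariant of a Fusion 2-Category}\label{sec:invariant}

Let $W$ be a closed connected oriented smooth 4-manifold, with Euler characteristic $\chi$ and signature $\sigma$. We write $\overline{W}$ for $W$ with the opposite orientation. Choose a handle decomposition with one 0-handle, one 4-handle, and $h_i$ handles of index $i=1,2,3$, so that $\chi-2=h_2-h_1-h_3$. Its Kirby diagram consists of a dotted unlink $L_1$, which we give the zero framing, and a framed link $L_2$.

Let $\mathcal{R}$ be a ribbon fusion category, and let $\mathcal{Z}$ be a modular category containing $\mathcal{R}$ as a ribbon fusion subcategory, for instance $\mathcal{Z}(\mathcal{R})$. We write $\omega_{\mathcal{R}}:=\sum_Xd(X)X$ for the Kirby color, and $\langle-\rangle$ for the evaluation of colored framed links in $S^3$. Set
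$$J_{\mathcal{R}}(W):=\frac{\langle L_1(\omega_{\mathcal{Z}}),L_2(\omega_{\mathcal{R}})\rangle}{\dim(\mathcal{Z})^{h_1}\dim(\mathcal{R})^{h_3}}.$$
A circle colored by $\omega_{\mathcal{Z}}$ acts on the strands it encircles as $\dim(\mathcal{Z})$ times the projection onto the isotypic component of $\mathbf{1}$, so that $J_{\mathcal{R}}(W)$ does not depend on $\mathcal{Z}$. It is shown in \cite{BB} that this number is an invariant of $W$, and that it agrees with the Crane-Yetter invariant of $\mathcal{R}$ up to a non-zero factor depending only on $\dim(\mathcal{R})$ and $\chi$. It will be convenient to use the following normalization, in which the square roots are the positive ones.

\begin{Definition}
We set $Z_{\mathcal{R}}(W):=\dim(\mathcal{R})^{1-\chi/2}\dim(\mathcal{Z}_2(\mathcal{R}))^{-\chi/2}J_{\mathcal{R}}(W)$.
\end{Definition}

It is immediate from the definition that
\begin{equation}\label{eq:elementary}
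Z_{\mathcal{R}_1\boxtimes\mathcal{R}_2}(W)=Z_{\mathcal{R}_1}(W)Z_{\mathcal{R}_2}(W)\qquad\text{and}\qquad Z_{\mathcal{R}^{\rev}}(W)=Z_{\mathcal{R}}(\overline{W}).
\end{equation}
We write $\xi(\mathcal{Z}):=\dim(\mathcal{Z})^{-1/2}\sum_X\theta_Xd(X)^2$ for the multiplicative central charge of a modular category $\mathcal{Z}$. It is a root of unity (section 8.18 of \cite{EGNO}).

\begin{Proposition}\label{prop:duality}
Let $\mathcal{R}$ be a fusion subcategory of a modular category $\mathcal{Z}$, and let $\mathcal{R}'$ be its centralizer. Then, we have
$$Z_{\mathcal{R}}(W)=\xi(\mathcal{Z})^{\sigma}\,Z_{\mathcal{R}'}(\overline{W}).$$
\end{Proposition}

\begin{proof}
Write $D:=\dim(\mathcal{Z})^{1/2}$, $\xi:=\xi(\mathcal{Z})$, $r:=\dim(\mathcal{R})$, and $r':=\dim(\mathcal{R}')$. By \cite{Mu2}, we have $rr'=D^2$ and $\mathcal{R}''=\mathcal{R}$. Moreover, a meridian colored by $\omega_{\mathcal{R}'}$ acts on a simple object as $r'$ if this object lies in $\mathcal{R}$, and as zero otherwise.

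Let $Y$ be the oriented boundary of the union of the handles of index at most two, and let $K\subset Y$ be the framed link formed by the belt circles of the 2-handles. We compute the Reshetikhin-Turaev invariant $\tau$ of the pair $(Y,K(\omega_{\mathcal{R}'}))$ in two ways. Recall from \cite{Tur} that, if $Y$ is obtained by surgery on an $n$-component link $L$ whose linking matrix has signature $\sigma(L)$, then
$$\tau=D^{-n-1}\xi^{-\sigma(L)}\langle L(\omega_{\mathcal{Z}}),K(\omega_{\mathcal{R}'})\rangle.$$

Firstly, we may take $L=L_1\cup L_2$, in which case $K$ consists of zero-framed meridians of the components of $L_2$. Surgery on circles does not change the signature, and neither does attaching the handles of index three and four, so that $\sigma(L)=\sigma$. Each meridian turns the color $\omega_{\mathcal{Z}}$ on a component of $L_2$ into $r'\omega_{\mathcal{R}}$. Hence,
$$\tau=D^{-h_1-h_2-1}\,\xi^{-\sigma}\,(r')^{h_2}\,D^{2h_1}\,r^{h_3}\,J_{\mathcal{R}}(W).$$

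Secondly, let us turn the handle decomposition upside down (see sections 4.2 and 5.5 of \cite{GS}). The handles of index three and four form a 1-handlebody with $h_3$ handles. With the orientation of $\overline{W}$, its boundary is $Y$, and the dual 2-handles are attached along $K$. In other words, $Y$ is zero surgery on an unlink $L_1^*$ with $h_3$ components, and $(L_1^*,K)$ is a Kirby diagram of $\overline{W}$ with $h_1$ handles of index three. As $\sigma(L_1^*)=0$, we find
$$\tau=D^{-h_3-1}\,D^{2h_3}\,(r')^{h_1}\,J_{\mathcal{R}'}(\overline{W}).$$

Comparing the two expressions and using $rr'=D^2$, we obtain
$$J_{\mathcal{R}'}(\overline{W})=\xi^{-\sigma}(r'/D)^{h_2-h_1-h_3}J_{\mathcal{R}}(W)=\xi^{-\sigma}(r'/r)^{\chi/2-1}J_{\mathcal{R}}(W).$$
The result follows because $\mathcal{Z}_2(\mathcal{R})=\mathcal{R}\cap\mathcal{R}'=\mathcal{Z}_2(\mathcal{R}')$.
\end{proof}

Taking $\mathcal{R}=\mathcal{Z}$, we recover the familiar formula $Z_{\mathcal{M}}(W)=\xi(\mathcal{M})^{\sigma}$ for a modular category $\mathcal{M}$. In what follows, pseudo-unitary braided fusion categories are always given their positive ribbon structure.

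\begin{Proposition}\label{prop:independence}
Let $\mathcal{P}_1$, $\mathcal{P}_2$ be pseudo-unitary braided fusion categories, and let $\mathcal{B}_1$, $\mathcal{B}_2$ be non-degenerate braided fusion categories such that
$$\Mod(\mathcal{P}_1\boxtimes\mathcal{B}_1)\sim\Mod(\mathcal{P}_2\boxtimes\mathcal{B}_2).$$
There is a root of unity $\xi$ such that $Z_{\mathcal{P}_1}(W)=\xi^{\sigma(W)}Z_{\mathcal{P}_2}(W)$ for all $W$. If $\mathcal{B}_1=\mathcal{B}_2=\Vect$, we may take $\xi=1$.
\end{Proposition}

\begin{proof}
By theorem \ref{thm:Witt}, there is a fusion category $\mathcal{C}$ such that $\mathcal{P}_1\boxtimes\mathcal{B}_1$ and $\mathcal{P}_2^{\rev}\boxtimes\mathcal{B}_2^{\rev}$ are each other's centralizers in $\mathcal{Z}(\mathcal{C})$. We do not know that $\mathcal{C}$ is pivotal, so we begin by removing the non-degenerate factors. The subcategories $\mathcal{B}_1$ and $\mathcal{B}_2^{\rev}$ are non-degenerate and centralize each other, so that they generate a non-degenerate subcategory. Its centralizer $\mathcal{Z}$ is again non-degenerate (theorem 3.13 of \cite{DGNO}), and contains both $\mathcal{P}_1$ and $\mathcal{P}_2^{\rev}$.

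An object of $\mathcal{Z}$ centralizing $\mathcal{P}_1$ centralizes $\mathcal{P}_1\boxtimes\mathcal{B}_1$, and therefore lies in $\mathcal{P}_2^{\rev}\boxtimes\mathcal{B}_2^{\rev}$. As it also centralizes $\mathcal{B}_2^{\rev}$, it lies in $\mathcal{P}_2^{\rev}$. Hence, $\mathcal{P}_2^{\rev}$ is the centralizer of $\mathcal{P}_1$ in $\mathcal{Z}$. By theorems 3.10 and 3.14 of \cite{DGNO}, we have
$$\dim(\mathcal{Z})=\dim(\mathcal{P}_1)\dim(\mathcal{P}_2)=\FP(\mathcal{P}_1)\FP(\mathcal{P}_2)=\FP(\mathcal{Z}).$$
Thus, $\mathcal{Z}$ is pseudo-unitary, and its positive ribbon structure restricts to those of $\mathcal{P}_1$ and $\mathcal{P}_2^{\rev}$. Proposition \ref{prop:duality} and \eqref{eq:elementary} now give the first assertion with $\xi=\xi(\mathcal{Z})$.

If $\mathcal{B}_1=\mathcal{B}_2=\Vect$, then $\mathcal{Z}=\mathcal{Z}(\mathcal{C})$, so that $\mathcal{C}$ is pseudo-unitary. In this case, $\mathcal{Z}$ is the center of a spherical fusion category, and $\xi(\mathcal{Z})=1$ by \cite{Mu1}.
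\end{proof}

\begin{Definition}
Let $\mathfrak{C}$ be a fusion 2-category. Choose a pseudo-unitary braided fusion category $\mathcal{P}$ and a non-degenerate braided fusion category $\mathcal{B}$ such that $\mathfrak{C}\sim\Mod(\mathcal{P})\boxdot\Mod(\mathcal{B})$. We set $Z_{\mathfrak{C}}:=Z_{\mathcal{P}}$.
\end{Definition}

\begin{Theorem}\label{thm:invariant}
Every fusion 2-category $\mathfrak{C}$ determines an invariant $Z_{\mathfrak{C}}$ of closed connected oriented smooth 4-manifolds, well-defined up to multiplication by $W\mapsto\xi^{\sigma(W)}$ for a root of unity $\xi$. With this ambiguity understood, $Z_{\mathfrak{C}}$ depends only on the Morita class of $\mathfrak{C}$, and $Z_{\mathfrak{C}\boxdot\mathfrak{D}}=Z_{\mathfrak{C}}Z_{\mathfrak{D}}$. Up to a non-zero factor depending only on the Euler characteristic and the signature, $Z_{\mathfrak{C}}$ is the Douglas-Reutter state sum of any spherical model supplied by theorem \ref{thm:main}.
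\end{Theorem}

\begin{proof}
The pair $(\mathcal{P},\mathcal{B})$ exists by theorem \ref{thm:main}. Independence of this choice and Morita invariance both follow from \eqref{eq:product} and proposition \ref{prop:independence}. Given such pairs for $\mathfrak{C}$ and $\mathfrak{D}$, their Deligne tensor products form such a pair for $\mathfrak{C}\boxdot\mathfrak{D}$ by lemma \ref{lem:Moritaproduct}. Multiplicativity then follows from \eqref{eq:elementary}. Finally, the state sum of $\mathrm{B}(\mathcal{I}\boxtimes\mathcal{M})$ is the Crane-Yetter invariant of $\mathcal{I}\boxtimes\mathcal{M}$. Up to a non-zero factor depending only on $\chi$, this is $Z_{\mathcal{I}\boxtimes\mathcal{M}}(W)=\xi(\mathcal{M})^{\sigma}Z_{\mathcal{I}}(W)$.
\end{proof}

\begin{Remark}
The ambiguity is invisible on manifolds of signature zero. It can be removed altogether if $\mathcal{Z}_2(\mathcal{P})\simeq\Rep(G)$ is Tannakian. Indeed, $J_{\mathcal{P}}(\mathbb{CP}^2)$ is the Gauss sum of $\mathcal{P}$, which is $|G|$ times that of its modularization, and is therefore a positive multiple of a root of unity. There is then exactly one normalization with $Z_{\mathfrak{C}}(\mathbb{CP}^2)>0$.
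\end{Remark}

We conclude with two examples.

\begin{Example}
Let $G$ be a finite group, and let $\mathcal{P}=\Rep(G)$. Each dotted circle contributes $\dim(\mathcal{Z})$ times the average over $G$, and $\omega_{\mathcal{P}}$ is the regular character. Hence, $J_{\mathcal{P}}(W)=|G|^{\chi-2}\,|Hom(\pi_1W,G)|$. For every non-degenerate braided fusion category $\mathcal{B}$, ribbon or not, the fusion 2-category $\mathfrak{C}=\Mod(\Rep(G))\boxdot\Mod(\mathcal{B})$ therefore has invariant
$$Z_{\mathfrak{C}}(W)=\frac{|Hom(\pi_1W,G)|}{|G|}.$$
\end{Example}

\begin{Example}
Let $\mathfrak{C}=\mathbf{2Vect}_G^{\pi}$ for a class $\pi\in H^4(G,\mathbb{C}^{\times})$. In lemma \ref{lem:cover}, we may take for $\Gamma$ any finite extension of $G$ on which $\pi$ becomes trivial. Let $N$ be the kernel of $\Gamma\rightarrow G$. The fusion category $\mathcal{A}$ in the proof of proposition \ref{prop:equivariantization} is a pointed category $\Vect_N^{\alpha}$, and $\mathcal{I}=(\Vect_N^{\alpha})^{\Gamma}$ has dimension $|G|\,|N|^2$. By proposition \ref{prop:independence}, the invariant $Z_{\mathcal{I}}$ depends neither on $\Gamma$ nor on the chosen trivialization of $\pi$, with no ambiguity involving the signature.
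\end{Example}

\end{document}
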